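\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\mink}[2]{\langle #1,#2\rangle_{M}}

\begin{document}

\title[Null Forms and Taylor's Formula]{Oscillatory Solutions of Wave Equations
with a Null Form via Taylor's Formula in the Wave Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nathe and S\'a Barreto on the existence
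and the geometric optics expansion of highly oscillatory solutions of
\[
\square u=q(x,u)\bigl((\p_{x_0}u)^2-|\nabla_{x'}u|^2\bigr).
\]
When the phase is treated as an independent variable, the forward solution
operator of $\square$ becomes a Fourier multiplier which is a rational function
of the wave length $h$, with no pole at $h=0$. One contraction in a fixed Sobolev
space then gives the exact solution as a smooth function of $h$, and the expansion
is its Taylor series. No approximate solution and no stability theorem are
needed. We also recover $q$ from the solutions without inverting a light-ray
transform.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A wave of high frequency which crosses a nonlinear medium comes out with a
modified amplitude, and one can try to read the nonlinearity off this change.
S\'a Barreto and Stefanov \cite{SaBSte,SaBSte1} did so for potentials $f(x,u)$.
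Nathe and S\'a Barreto \cite{NatSaB} treated scalar null forms, and Nathe
\cite{Nat} extended their work to systems. The main task is to show that the
oscillatory solutions exist for long enough to cross the medium, although their
gradients are not small, and that they have an expansion in powers of the wave
length $h$. Our purpose is to give a simpler proof of this fact, which is the main
theorem of \cite{NatSaB}.

The proofs in \cite{NatSaB,Nat} follow the classical scheme of nonlinear geometric
optics, see Joly and Rauch \cite{JolRau}, Gu\`es \cite{Gue} and the book
\cite{Rau}. One first solves a hierarchy of transport and wave equations to build
an approximate solution of high order. One then finds an exact solution nearby by
Gu\`es' stability theorem, whose proof rests on Gagliardo--Nirenberg, composition
and energy estimates in norms that depend on $h$. For global high frequency
solutions of a related equation with null structure see Touati \cite{Tou}.

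We dispense with both steps. We look for the exact solution in the form
$U(h,x,\psi(x)/h)$, where $\psi$ is the phase, and write the equation for $U$ as a
fixed point problem which still makes sense at $h=0$. There it is solved by an
explicit formula. The contraction principle continues this solution to small $h$,
the result is smooth in $h$, and Taylor's formula gives the expansion together
with all the error estimates.

The representation of exact solutions by profiles with an additional periodic
variable is the method of singular equations of Joly, M\'etivier and Rauch
\cite{JolMetRau}, see also Schochet \cite{Sch}. It has been combined with
exponential weights and Fourier multipliers by Williams \cite{Wil} and by
Coulombel, Gu\`es and Williams \cite{CouGueWil}. Profiles which are smooth in $h$
can also be obtained at the end of the classical scheme, by Borel's lemma. What we
have not seen elsewhere is the direct proof of this smoothness from the form of
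the multiplier, Lemma \ref{linear} below, and its use in place of that scheme.
Apart from calculus, we only use Plancherel's theorem, the Sobolev embedding and
the textbook theory of $\square v=g$: solvability, finite speed of propagation and
the energy inequality.

We keep the notation of \cite{NatSaB}. Points of $\mr^{n+1}$ are written
$x=(x_0,x')$, $\nabla$ is the gradient in all $n+1$ variables, and
$\mink{\xi}{\eta}=-\xi_0\eta_0+\xi'\cdot\eta'$, extended bilinearly to complex
vectors. The equation is
\begin{equation}\label{NLWE}
\square u=Q(x,u,\nabla u),\qquad \square=-\p_{x_0}^2+\Delta_{x'},\qquad
Q(x,u,\xi)=-q(x,u)\mink{\xi}{\xi}.
\end{equation}
Given $\theta,\omega\in\mathbb S^{n-1}$, we set
\begin{gather*}
V=(\pm1,\theta),\qquad \wt V=(\mp1,\theta),\qquad W=(-1,\omega),\qquad
\wt W=(1,\omega),\\
\psi(x)=\mink{x}{W},\qquad
L=\p_{x_0}-\omega\cdot\nabla_{x'}=-\mink{\wt W}{\nabla}.
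\end{gather*}
For functions $\vphi,\chi$ of one variable we write $\vphi_V=\vphi(\mink{x}{V})$,
$\vphi'_V=\vphi'(\mink{x}{V})$ and $\chi_W=\chi(\psi)$. Since
$\nabla\vphi_V=\vphi'_V\wt V$ and $\nabla\psi=\wt W$ are null vectors,
\begin{equation}\label{null}
\square\vphi_V=\mink{\nabla\vphi_V}{\nabla\vphi_V}=0,\qquad
\square\chi_W=L\chi_W=0.
\end{equation}
In particular $\vphi_V$ solves \eqref{NLWE}. We prove Theorem 1.1 of
\cite{NatSaB} in the following form.

\begin{theorem}\label{main}
Let $q\in C^\infty(\mr^{n+1}\times\mr)$ and $\vphi,\chi\in C_0^\infty(\mr)$ be real
valued, with $q$ supported in $\{|x|\le R\}\times\mr$. Let $A,B\in\mr$ and
\[
u_{inc}=\vphi_V+h\chi_W\bigl(A\cos(\psi/h)+B\sin(\psi/h)\bigr).
\]
There is $h_0>0$ such that, for $0<h\le h_0$, equation \eqref{NLWE} has a real
solution $u\in C^\infty(\mr^{n+1})$ with $u=u_{inc}$ for $x_0\le-R$. On any slab
$[T_0,T]\times\mr^n$ with $T_0\le -R$, it is the only $C^2$ solution with the
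Cauchy data of $u_{inc}$ at $x_0=T_0$. For every integer $N\ge0$,
\begin{equation}\label{expansion}
u=\vphi_V+h\sum_{p=0}^Nh^p\sum_{|m|\le p+1}e^{im\psi/h}A_{m,p}(x)+h^{N+1}\mce_N(h,x),
\end{equation}
where the $A_{m,p}\in C^\infty(\mr^{n+1})$ do not depend on $h$ or $N$, and
$\overline{A_{m,p}}=A_{-m,p}$. For $x_0\le-R$,
\begin{equation}\label{initial}
A_{1,0}=\tfrac12(A-iB)\chi_W,\qquad A_{m,p}=0\ \text{ if }(m,p)\ne(\pm1,0).
\end{equation}
The leading coefficient solves
\begin{equation}\label{transport}
LA_{1,0}=FA_{1,0},\qquad
F=q(x,\vphi_V)\,\vphi'_V\,\mink{\wt V}{\wt W}=-q(x,\vphi_V)L\vphi_V,
\end{equation}
and for all $\tau>0$ and all multi-indices $\alpha$, including $\alpha=0$,
\begin{equation}\label{error}
\sup_{|x_0|\le\tau}\Bigl(\|\p_x^\alpha\mce_N\|_{L^2(\mr^n)}
+\|\p_x^\alpha\mce_N\|_{L^\infty(\mr^n)}\Bigr)\le C_\alpha(N,\tau)\,h^{1-|\alpha|}.
\end{equation}
\end{theorem}

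The solution is global in time, and $h_0$ does not depend on $N$, $\alpha$ or
$\tau$. We have corrected two slips in the statement printed in \cite{NatSaB}.
There the arguments of the cosine and the sine carry an extra factor $i$, and the
harmonics run over $|m|\le N$, which leaves out the two terms with $p=N$,
$m=\pm(N+1)$. Without those terms the bounds on the derivatives of $\mce_N$ are
false in general, see Remark \ref{harmonics}.

Since $L$ is the derivative in the direction $-W$, the function
\begin{equation}\label{rho}
\rho(x)=\exp\int_0^\infty F(x+tW)\,dt
\end{equation}
satisfies $L\rho=F\rho$, and $\rho=1$ for $x_0\le-R$. So \eqref{initial} and
\eqref{transport} give $A_{1,0}=\frac12(A-iB)\chi_W\rho$.

\subsection{The Inverse Problem}

In \cite[Theorem 1.2]{NatSaB}, $q$ is determined by varying $V$ and $W$ and using
the description of the kernel of the light-ray transform on one-forms. In fact one
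pair of directions is enough.

\begin{theorem}\label{inverse}
Fix $V,W$ with $\mink{V}{W}\ne0$, $(A,B)\ne(0,0)$ and $T'\ge R$. The restrictions
to $\{x_0=T'\}$ of the solutions of Theorem \ref{main}, for all $\vphi,\chi$ and
all small $h$, determine $q$.
\end{theorem}

\begin{proof}
By \eqref{expansion} with $N=0$, the restriction of
$h^{-1}e^{-i\psi/h}(u-\vphi_V)$ to $\{x_0=T'\}$ tends to that of $A_{1,0}$ in the
sense of distributions as $h\to0$. Since $\chi$ is arbitrary, we know $\rho$ on
$\{x_0=T'\}$. As $\mink{\wt V}{\wt W}=\mink{V}{W}$, we therefore know, for every
$x\in\mr^{n+1}$,
\[
I=\int_\mr F(x+tW)\,dt=\int_\mr q\bigl(x+tW,\phi(t)\bigr)\phi'(t)\,dt,\qquad
\phi(t)=\vphi\bigl(\mink{x}{V}+t\mink{V}{W}\bigr).
\]
Here $\phi$ can be any real function in $C_0^\infty(\mr)$. Let $\gamma$ be smooth,
equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Given $r\in\mr$ and
$\varepsilon>0$, take $\phi(t)=r\gamma(t/\varepsilon)$ near the compact set
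$\{t:|x+tW|\le R\}$. Then
\[
I=\int_0^1q\bigl(x+\varepsilon tW,r\gamma(t)\bigr)\,r\gamma'(t)\,dt
\longrightarrow\int_0^rq(x,u)\,du\quad\text{as }\varepsilon\to0,
\]
and the derivative of the limit with respect to $r$ is $q(x,r)$.
\end{proof}

\section{The Expansion of Solutions of Equation \eqref{NLWE}}

Let $\mt=\mr/2\pi\mz$, and denote the points of $Y=\mr^{n+1}\times\mt$ by
$y=(x,\sigma)$. The operators $\nabla$, $\square$ and $L$ always act in $x$ only.
If $h\neq0$ and $u(x)=U(x,\psi(x)/h)$, then $\nabla u$ and $\square u$ are the
values at $\sigma=\psi/h$ of $\nabla_hU$ and $\square_hU$, where
\[
\nabla_h=\nabla+\frac1h\wt W\p_\sigma,\qquad
\square_h=\mink{\nabla_h}{\nabla_h}=\square-\frac2hL\p_\sigma .
\]
The incoming wave has the profile
\[
U_{inc}=\vphi_V+hb,\qquad b(y)=\chi_W(x)(A\cos\sigma+B\sin\sigma),
\]
and $\square_hU_{inc}=0$ by \eqref{null}. The causal future of the ball
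$\{|x|\le R\}$ is contained in
\[
\Gamma=\{x:\ x_0\ge-R,\ |x'|\le x_0+2R\}.
\]
In Section \ref{exact} we prove the following.

\begin{theorem}\label{profile}
There are $h_0>0$ and a real function $U\in C^\infty([-h_0,h_0]\times Y)$ such that
$U=\vphi_V$ for $h=0$, $U=U_{inc}$ for $x\notin\Gamma$, and
\begin{equation}\label{singular}
\square_hU=Q(x,U,\nabla_hU)\quad\text{for }h\ne0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The function $u(x)=U(h,x,\psi(x)/h)$ solves \eqref{NLWE} and equals $u_{inc}$ for
$x_0\le-R$. If $w$ is the difference of two $C^2$ solutions on a slab with the
same Cauchy data, then $|\square w|\le C(|w|+|\nabla w|)$, because $Q$ is smooth
and compactly supported in $x$. Hence the integral $E(x_0)$ of $w^2+|\nabla w|^2$
over the sections of any backward light cone satisfies $E'\le C'E$ and $E(T_0)=0$.
So $w=0$, which is the uniqueness.

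Taylor's formula in $h$ gives
\[
U=\vphi_V+\sum_{k=1}^{N+1}h^kU_k(y)+h^{N+2}S_N(h,y),\qquad
S_N\in C^\infty([-h_0,h_0]\times Y).
\]
For $x\notin\Gamma$ we have $U_1=b$, $U_k=0$ if $k\ge2$, and $S_N=0$. Set
$\mce_N=hS_N(h,x,\psi/h)$. Each derivative in $x$ costs at most one factor
$h^{-1}$, and $\Gamma\cap\{|x_0|\le\tau\}$ is compact, so \eqref{error} holds.
Define $A_{m,p}$ to be the $m$-th Fourier coefficient in $\sigma$ of the real
function $U_{p+1}$. Then $\overline{A_{m,p}}=A_{-m,p}$, and \eqref{initial} holds.

It remains to prove \eqref{transport} and to show that $U_k$ is a trigonometric
polynomial in $\sigma$ of degree at most $k$. Since $\wt W$ is null,
\eqref{singular} can be written as
\begin{equation}\label{regular}
L\p_\sigma U+q(x,U)(LU)\p_\sigma U=\frac h2\bigl(\square U-Q(x,U,\nabla U)\bigr).
\end{equation}
We compare the coefficients of $h^k$. As $\p_\sigma\vphi_V=0$, we get
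\[
(L-F)\p_\sigma U_k=P_k,\qquad k\ge1.
\]
Here $P_1=0$ by \eqref{null}, which gives \eqref{transport}. For $k\ge2$, $P_k$ is
a finite sum of terms $c(x)\prod_i\p_y^{\beta_i}U_{k_i}$ with $1\le k_i<k$ and
$\sum_ik_i\le k$, so by induction it has degree at most $k$. Thus, for $k\ge1$ and
$|m|>k$, the $m$-th Fourier coefficient $a$ of $U_k$ solves $La=Fa$. It vanishes
for $x_0\le-R$, and hence everywhere.
\end{proof}

\begin{remark}\label{harmonics}
For $N\ge1$ one may keep only $|m|\le N$ in \eqref{expansion} and move the two
omitted terms, which are supported in $\Gamma$, into $\mce_N$. Then \eqref{error}
holds with $h^{-|\alpha|}$ in place of $h^{1-|\alpha|}$. This loss cannot be
avoided in general. The coefficient of $h^2e^{2i\sigma}$ in \eqref{regular} gives
\[
(L-F)A_{2,1}=\tfrac12\,(q^2-\p_uq)(x,\vphi_V)\,(L\vphi_V)\,A_{1,0}^2,
\]
so $A_{2,1}\not\equiv0$ if $q=q(x)$ and $q(0)\vphi'(0)\chi(0)A\mink{V}{W}\ne0$. By
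\eqref{expansion}, $h^{-2}e^{-2i\psi/h}u\to A_{2,1}$ in distributions. If $u$ had
an expansion with $N=1$, harmonics $|m|\le1$, and $\mce_1,\nabla\mce_1$ bounded in
$L^2_{loc}$, integration by parts in $x_0$ would show that this limit is zero.
\end{remark}

\section{From the Transport Equation to Solutions of \eqref{NLWE}}\label{exact}

\subsection{The Function Space}

We fix $s=n+3$ and write $\|\cdot\|$ for the norm of $H^s(Y)$, for real scalar,
vector or matrix valued functions. We recall Schauder's classical lemma.

\begin{lemma}\label{schauder}
There is $c\ge1$ such that $\|fg\|\le c\|f\|\,\|g\|$. If $\Phi(h,y,z)$ is smooth
and vanishes for $|x|\ge R$, then $(h,z)\mapsto\Phi(h,\cdot,z(\cdot))\in H^s$ is
bounded and Lipschitz on bounded subsets of $\mr\times H^s$.
\end{lemma}

\begin{proof}
Since $s>\dim Y$, the Sobolev embedding bounds the derivatives of order at most
$s/2$ in $L^\infty$ by the $H^s$ norm. In a product of derivatives whose orders
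add up to at most $s$, at most one factor has order larger than $s/2$, and we
estimate it in $L^2$. The product and chain rules thus give the first claim and
the boundedness. The Lipschitz bound follows from these two facts, applied to
$\p_h\Phi$ and $\p_z\Phi$, by integrating along segments.
\end{proof}

\subsection{Estimates for the Linear Equation}

The next lemma is the reason why $U$ is smooth at $h=0$: although $\nabla_h$ and
$\square_h$ are singular there, $\square_h^{-1}$ and $\nabla_h\square_h^{-1}$ are
not. We denote by $(\xi,m)\in\mr^{n+1}\times\mz$ the variables dual to
$(x,\sigma)$.

\begin{lemma}\label{linear}
Let $\la\ge1$. There are Fourier multipliers $K_h$ on $Y$, $|h|\le1$, taking real
functions to $\mr\times\mr^{n+1}$-valued functions, with the following properties.
\begin{enumerate}
\item[(a)] $\|K_hg\|\le\frac2\la\|g\|$.
\item[(b)] The symbol of $K_h$ is smooth in $h\in[-1,1]$, and each of its
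$h$-derivatives is bounded by a polynomial in $(\xi,m)$, uniformly in $h$.
\item[(c)] If $h\ne0$ and $g\in C^\infty(Y)$ vanishes for $|x|\ge R$, then
$K_h(e^{-\la x_0}g)=e^{-\la x_0}(v,\nabla_hv)$, where $v$ is a smooth solution of
$\square_hv=g$ supported in $\Gamma\times\mt$.
\item[(d)] If $f$ has mean zero in $\sigma$ and $e^{-\la x_0}f\in H^{s+1}(Y)$, then
$K_0(-2e^{-\la x_0}Lf)=e^{-\la x_0}(0,f\wt W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbols of $e^{-\la x_0}\nabla e^{\la x_0}$ and
$e^{-\la x_0}\nabla_he^{\la x_0}$ are
\[
\zeta=(\la+i\xi_0,i\xi')\qquad\text{and}\qquad\eta=\zeta+\frac{im}h\wt W.
\]
Writing $\eta=(\la+i\mu,i\nu)$ with $\mu\in\mr$, $\nu\in\mr^n$, we have
$|\eta|\ge\la\ge1$ and
\begin{equation}\label{symbol}
|\mink{\eta}{\eta}|^2=\la^4+2\la^2(\mu^2+|\nu|^2)+(\mu^2-|\nu|^2)^2\ge\la^2|\eta|^2 .
\end{equation}
For $h\ne0$ let $K_h$ have the symbol $\kappa_h=(1,\eta)/\mink{\eta}{\eta}$. Then
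$|\kappa_h|\le2/\la$ and $\kappa_h(-\xi,-m)=\overline{\kappa_h(\xi,m)}$. If $m=0$,
$\kappa_h$ does not depend on $h$. If $m\ne0$, then, since $\wt W$ is null,
\[
\kappa_h=\frac{(h,\ h\zeta+im\wt W)}{d},\qquad
d=h\mink{\eta}{\eta}=h\mink{\zeta}{\zeta}+2im\mink{\zeta}{\wt W}.
\]
We have $|d|\ge|h|$ by \eqref{symbol}, and
$\operatorname{Re}\mink{\zeta}{\wt W}=-\la$. Therefore, for every $h$ including
$h=0$,
\[
2\le\bigl|2m\mink{\zeta}{\wt W}\bigr|\le|d|+|h|\,|\zeta|^2\le(1+|\zeta|^2)\,|d| .
\]
So $\kappa_h$ extends smoothly to $h=0$. This defines $K_0$, and (a) follows from
Plancherel's theorem. For $m\neq0$, $\p_h^l\kappa_h$ is a polynomial in
$(h,\zeta,m)$ divided by $d^{l+1}$, so the last inequality also proves (b). For
$m\ne0$ we have $\kappa_0=(0,\wt W)/(2\mink{\zeta}{\wt W})$, and
$2\mink{\zeta}{\wt W}$ is the symbol of $-2e^{-\la x_0}Le^{\la x_0}$. This is (d).

To prove (c), fix $h\ne0$. In the coordinates $(x,\sigma-\psi(x)/h)$ the operator
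$\square_h$ is $\square$, and the periodic variable is a parameter. So
$\square_hv=g$ has a smooth solution which vanishes for $x_0\le-R$. It is
supported in $\Gamma\times\mt$ by finite speed of propagation. By conservation of
energy for $x_0\ge R$, the $L^2(\mr^n\times\mt)$ norms of $v$ and of its
derivatives grow at most linearly in $x_0$. Thus $e^{-\la x_0}v$ belongs to every
$H^r(Y)$, and we may take Fourier transforms to obtain
$\mink{\eta}{\eta}\widehat{e^{-\la x_0}v}=\widehat{e^{-\la x_0}g}$, which gives
(c).
\end{proof}

Let $\mcx=\bigcap_rC^\infty([-1,1];H^r(Y))$. Its elements are smooth functions of
$(h,y)$, and it contains all smooth functions on $[-1,1]\times Y$ which vanish for
$|x|\ge R$. By (b), the multiplier $\p_h^lK_h$ loses a finite number of
derivatives, uniformly in $h$. By dominated convergence on the Fourier side,
$g\in\mcx$ implies $K_hg\in\mcx$, and the $h$-derivatives of $K_hg$ are given by
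the Leibniz rule.

\subsection{The Proof of Theorem \ref{profile}}

The function
\[
Z(h,y)=(U_{inc},\nabla_hU_{inc})
=\bigl(\vphi_V+hb,\ \nabla\vphi_V+h\nabla b+(\p_\sigma b)\wt W\bigr)
\]
is smooth across $h=0$. For $z\in\mr\times\mr^{n+1}$ and a number $\la\ge1$ chosen
below, let
\[
G(h,y,z)=e^{-\la x_0}Q\bigl(x,Z(h,y)+e^{\la x_0}z\bigr).
\]
This function is smooth and vanishes for $|x|\ge R$, so Lemma \ref{schauder}
applies to it and to all its derivatives. We omit $y$ from the notation and solve
\begin{equation}\label{fixed}
z=K_hG(h,z).
\end{equation}
The unknown stands for $e^{-\la x_0}(v,\nabla_hv)$, where $v=U-U_{inc}$.

\medskip
\noindent\emph{Step 1: the solution for $h=0$.}
With $\rho$ as in \eqref{rho}, set
\[
f=(\rho-1)\p_\sigma b,\qquad z_0=e^{-\la x_0}(0,f\wt W).
\]
The function $f$ has mean zero in $\sigma$, is supported in $\Gamma\times\mt$, and
is bounded together with all its derivatives. So $z_0$ belongs to every $H^r(Y)$.
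We have
\begin{equation}\label{Zstar}
Z_*:=Z(0,y)+e^{\la x_0}z_0=\bigl(\vphi_V,\ \vphi'_V\wt V+\rho(\p_\sigma b)\wt W\bigr).
\end{equation}
Since $\wt V$ and $\wt W$ are null, $L\rho=F\rho$ and $Lb=0$,
\[
Q(x,Z_*)=-2F\rho\,\p_\sigma b=-2Lf .
\]
By Lemma \ref{linear}(d), $z_0=K_0G(0,z_0)$.

\medskip
\noindent\emph{Step 2: the solution for small $h$.}
The derivative $\p_zG(0,z_0)$ is the gradient of $Q(x,\cdot)$ at $Z_*$, so by
\eqref{Zstar} it does not depend on $\la$. We set
\[
M=1+\|\p_zG(0,z_0)\|,\qquad\la=4cM .
\]
By Lemma \ref{schauder} there is $\delta\in(0,1]$ such that $\|\p_zG(h,z)\|\le M$
whenever $|h|\le\delta$ and $\|z-z_0\|\le\delta$. For such $h$ and $z$, Lemma
\ref{linear}(a) gives
\begin{equation}\label{half}
\bigl\|K_h\bigl(\p_zG(h,z)\,w\bigr)\bigr\|\le\tfrac12\|w\|,\qquad w\in H^s .
\end{equation}
The function $K_hG(h,z_0)$ belongs to $\mcx$ and equals $z_0$ at $h=0$. Hence there
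is $h_0\in(0,\delta]$ such that $\|K_hG(h,z_0)-z_0\|\le\delta/2$ for $|h|\le h_0$.
For these $h$, \eqref{half} shows that $z\mapsto K_hG(h,z)$ maps the ball
$\|z-z_0\|\le\delta$ to itself and has Lipschitz constant $\frac12$ there. So the
iterates
\[
z_{j+1}=K_hg_j,\qquad g_j=G(h,z_j),\qquad j\ge0,
\]
stay in this ball and converge in $H^s$, uniformly in $|h|\le h_0$, to a solution
$z$ of \eqref{fixed}. By Step 1, $z=z_0$ at $h=0$.

\medskip
\noindent\emph{Step 3: smoothness in $(h,y)$.}
By induction on $j$, all $z_j$ and $g_j$ belong to $\mcx$. We claim that for every
$D=\p_h^l\p_y^\alpha$,
\begin{equation}\label{bounded}
\sup_j\ \sup_{|h|\le h_0}\|Dz_j\|<\infty .
\end{equation}
We use induction on $l$ and, for fixed $l$, on $|\alpha|$. The case $l=|\alpha|=0$
is Step 2. Otherwise we write
\[
Dz_{j+1}=K_hDg_j+\sum_{k=0}^{l-1}\binom lk(\p_h^{l-k}K_h)\,\p_h^k\p_y^\alpha g_j .
\]
By the chain rule, any derivative of $g_j$ is a finite sum of terms, each of which
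is a derivative of $G$, evaluated at $(h,z_j)$, times a product of derivatives of
$z_j$. By Lemma \ref{schauder}, such a term is bounded in $H^s$, uniformly in $j$
and $h$, if the induction hypothesis covers the derivatives of $z_j$ in it. For
$k<l$ this is so for all terms of $\p_h^k\p_y^\beta g_j$, whatever $\beta$ is.
Thus $\p_h^kg_j$ is bounded in every $H^r$, and by Lemma \ref{linear}(b) the sum
over $k$ is bounded in $H^s$. In $Dg_j$ the only term which is not covered is
$\p_zG(h,z_j)Dz_j$. So \eqref{half} and Lemma \ref{linear}(a) give
\[
\|Dz_{j+1}\|\le\tfrac12\|Dz_j\|+C_D,
\]
with $C_D$ independent of $j$ and $h$, and \eqref{bounded} follows. By the Sobolev
embedding and the Arzel\`a--Ascoli theorem, the limit $z$ belongs to
$C^\infty([-h_0,h_0]\times Y)$.

\medskip
\noindent\emph{Step 4: the profile.}
Let $v$ be the first component of $e^{\la x_0}z$, and let $U=U_{inc}+v$. This
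function is real and smooth. At $h=0$ we have $z=z_0$, so $v=0$ and $U=\vphi_V$.
For $h\ne0$ we apply Lemma \ref{linear}(c) to $g=Q(x,Z+e^{\la x_0}z)$. In view of
\eqref{fixed}, it shows that $e^{\la x_0}z=(v,\nabla_hv)$, that $v$ is supported in
$\Gamma\times\mt$, and that
\[
\square_hU=\square_hv=Q\bigl(x,Z+(v,\nabla_hv)\bigr)=Q(x,U,\nabla_hU).
\]
This proves Theorem \ref{profile}, and with it Theorem \ref{main}. \qed

\end{document}
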